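\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Totally geodesic submanifolds in homogeneous spheres]{Totally geodesic submanifolds in homogeneous spheres and projective spaces}
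\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C30, Secondary 53C20, 53C40}
\keywords{Totally geodesic, homogeneous sphere, twistor space, positive curvature}

\begin{abstract}
We complete the classification of totally geodesic submanifolds for all homogeneous metrics on spheres and projective spaces. Outside the Hopf-Berger family, treated by Olmos and Rodr\'iguez-V\'azquez, homogeneous spheres contain only great spheres as totally geodesic submanifolds of dimension at least two. In contrast, the homogeneous metrics on $\C\s P^{2n+1}$ admit a one-parameter family of non-linear examples. We also answer a question of the same authors by constructing a positively curved metric on $\s S^7$ with an embedded totally geodesic $\R\s P^3$.
\end{abstract}
\maketitle

\section{Introduction}

The homogeneous metrics on spheres and on projective spaces over $\R$, $\C$, $\H$ and $\mathbb O$ were determined by Ziller \cite{Zi}. Up to isometry and scaling, those that are not symmetric belong to the following list, or are antipodal quotients of the spheres in it.
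\begin{enumerate}
\item The \emph{Hopf-Berger spheres} $\s S^m_{\mathbb F,\tau}$, $\mathbb F\in\{\C,\H,\mathbb O\}$, obtained from the unit sphere by multiplying the metric by $\tau>0$ along the fibers of a Hopf fibration.
\item The spheres $\s S^{4n+3}_A$, where $A$ is a positive definite symmetric endomorphism of $\Im\H$. This is the unit sphere of $\H^{n+1}$ with the $\s{Sp}_{n+1}$-invariant metric
\[ g(v,v)=|v|^2+\langle (A-\Id)\,x^*v,\,x^*v\rangle,\qquad v\in T_x\s S^{4n+3}.\]
\item The spaces $\C\s P^{2n+1}_\tau$, quotients of $\s S^{4n+3}_{\H,\tau}$ by the circle action $x\mapsto xe^{\qi t}$.
\end{enumerate}
The sphere $\s S^{4n+3}_A$ is round or Hopf-Berger if $A$ is scalar or $\rank(A-\Id)\le1$. Thus, these cases only form curves in the three-parameter family (2).

Wolf \cite{Wo} classified the totally geodesic submanifolds for the symmetric metrics. Olmos and Rodr\'iguez-V\'azquez \cite{OR} did so for family (1), extending work of Torralbo and Urbano \cite{TU}. They found that when $\mathbb F\neq\C$ and $\tau<1/2$ there are examples which are not great spheres, including real projective spaces. For $n=0$, family (2) is covered by work of Tsukada \cite{Ts}. In family (3), the normal homogeneous metric $\tau=1/2$ was settled by Lorenzo-Naveiro and Rodr\'iguez-V\'azquez \cite{LR} for $n=1$, and Velloso Ferreira \cite{VF} found its maximal totally geodesic submanifolds for $n\ge2$.

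Our first aim is to treat all the remaining metrics. Throughout, totally geodesic submanifolds are connected, complete, immersed, and of dimension at least two. We write $\s S^k_c$ and $\R\s P^k_c$ for the sphere and the projective space of curvature $c$, and $\C_e=\R\oplus\R e$ for a unit vector $e\in\Im\H$.

\begin{maintheorem}\label{th:A}
Assume that $A$ is not scalar and $\rank(A-\Id)\ge2$. Then, the totally geodesic submanifolds of $\s S^{4n+3}_A$ are exactly the great spheres $W\cap\s S^{4n+3}$ where, up to the action of $\s{Sp}_{n+1}$, the subspace $W\subset\H^{n+1}$ is listed in Table~\ref{table:A}.
\end{maintheorem}

\begin{table}[H]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$W$ & Isometry type & Conditions\\ \hline
$\H^{k+1}$ & $\s S^{4k+3}_A$ & $0\le k\le n$\\
$\C_e^{k+1}$ & $\s S^{2k+1}_{\C,\lambda}$ & $Ae=\lambda e$, $1\le k\le n$\\
$\R^{k+1}$ & $\s S^k_1$ & $2\le k\le n$\\
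any real subspace of $\C_e^{n+1}$ & $\s S^k_1$ & $Ae=e$, $k=\dim W-1\ge2$\\ \hline
\end{tabular}
\caption{Totally geodesic submanifolds of $\s S^{4n+3}_A$.}\label{table:A}
\end{table}

Hence, the non-linear examples of \cite{OR} are the only ones in any homogeneous sphere. The last row yields totally geodesic surfaces that are not extrinsically homogeneous, for metrics on $\s S^7$ arbitrarily close to the round one, see Remark~\ref{rem:inhom}.

In family (3) new non-linear examples do appear. For $\tau\in(0,\frac12]\cup(2,\infty)$, consider a real linear map $L\colon\Im\H\to\H^{n+1}$ such that
\begin{equation}\label{eq:L}
L(a)^*L(b)=\langle a,b\rangle+\tfrac{\tau}{2(1-\tau)}\,a\times b,
\quad\text{and set}\quad
\Sigma_\tau=\{[L(q\qi\bar q)\,q]:q\in\s{Sp}_1\}.
\end{equation}

\begin{maintheorem}\label{th:B}
Let $n\ge1$ and $\tau\neq1$. Then, up to the action of $\s{Sp}_{n+1}$, the totally geodesic submanifolds of $\C\s P^{2n+1}_\tau$ are exactly those in Table~\ref{table:B}. In the first four rows, the submanifold is the image of the unit sphere of the indicated subspace.
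\end{maintheorem}

\begin{table}[H]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
 & Isometry type & Conditions\\ \hline
$\H^{k+1}$ & $\C\s P^{2k+1}_\tau$ & $0\le k\le n$\\
$\C_\qi^{k+1}$ & $\C\s P^k$ (Fubini-Study) & $1\le k\le n$\\
$\C_\qj^{k+1}$ & $\s S^{2k+1}_{\C,\tau}/\{\pm1\}$ & $1\le k\le n$\\
$\R^{k+1}$ & $\R\s P^k_1$ & $2\le k\le n$\\
$\Sigma_\tau$ & $\s S^2_{4(1-\tau)/(4-3\tau)}$ & $\tau=\frac12$; or $\tau\notin[\frac12,2]$ and $n\ge2$\\ \hline
\end{tabular}
\caption{Totally geodesic submanifolds of $\C\s P^{2n+1}_\tau$.}\label{table:B}
\end{table}

The surface $\Sigma_{1/2}$ was discovered in \cite{LR}. The surfaces with $\tau>2$ lie in spaces with some negative sectional curvatures, a phenomenon with no counterpart in \cite{OR}. Theorems~\ref{th:A} and~\ref{th:B}, together with \cite{OR,Wo}, give the classification for \emph{every} homogeneous metric on a sphere or a projective space.

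Our second aim concerns a question raised in the introduction of \cite{OR}: does $\s S^7$ have a positively curved metric with a totally geodesic $\R\s P^3$? The smallest sphere in which such a submanifold was found there is $\s S^{11}$, and by Theorem~\ref{th:A} and \cite{OR} no homogeneous metric on $\s S^7$ will do. Nevertheless, the answer is affirmative.

\begin{maintheorem}\label{th:C}
For each $m\ge7$, there is a metric of positive sectional curvature on $\s S^m$ with an embedded totally geodesic submanifold isometric to a round $\R\s P^3$.
\end{maintheorem}

Wilking's connectedness principle \cite[Theorem 1]{Wi} excludes $m\le5$. We do not decide the case $m=6$.

In Section~\ref{sect:prelim} we compute the connection and the part of the curvature that we need. Section~\ref{sect:hor} deals with submanifolds tangent to some horizontal vector. There we combine Jacobi operators with parallel transport, in the spirit of Tojo's criterion \cite{To} and of its use in \cite{LR,VF}. The other submanifolds are studied in Section~\ref{sect:spheres} for spheres and in Section~\ref{sect:cp} for projective spaces. From \cite{OR} we borrow the idea of exploiting bounded Killing fields and closed geodesics. However, a generic $\s S^{4n+3}_A$ is not a geodesic orbit space, and the main obstruction will come from Euler's equations for a rigid body. Theorem~\ref{th:C} is proved in Section~\ref{sect:rp3}.

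\section{Preliminaries}\label{sect:prelim}

\subsection{Totally geodesic submanifolds and Killing fields}\label{subsect:killing}
A totally geodesic submanifold $\Sigma$ of $M$ is determined by any of its tangent spaces. These are invariant under the curvature tensor $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and parallel along $\Sigma$. The tangential part of a Killing field of $M$ is a Killing field of $\Sigma$. If $M$ is compact and homogeneous, these fields are bounded and span every tangent space of $\Sigma$, so the universal cover of $\Sigma$ is homogeneous. Recall that bounded Killing fields of Euclidean space are parallel, and those of hyperbolic space are zero.

\subsection{The geometry of $\s S^{4n+3}_A$}
Scalars act on $\H^{n+1}$ from the right, $u^*v=\sum\bar u_mv_m$, and $\langle u,v\rangle=\operatorname{Re}u^*v$. For $a,b\in\Im\H$ we have $ab=-\langle a,b\rangle+a\times b$. A vector $v$ tangent at $x$ splits as $v=x\omega_v+h_v$, where $\omega_v=x^*v\in\Im\H$ and $x^*h_v=0$. We write $v=(\omega_v,h_v)$, so that $g(v,v)=\langle A\omega_v,\omega_v\rangle+|h_v|^2$. We call $v$ \emph{horizontal} if $\omega_v=0$, and \emph{vertical} if $h_v=0$. We identify $c\in\Im\H$ with the vertical vector $(c,0)$. Put
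\[B=A-\Id,\qquad \phi(u,v)=\Im(h_u^*h_v).\]
In this subsection $a=\omega_u$, $b=\omega_v$ and $c=\omega_w$. From $\omega=x^*dx$ we obtain
\begin{equation}\label{eq:domega}
d\omega(u,v)=-2\,a\times b+2\phi(u,v).
\end{equation}

The canonical connection $\nabla^c$ of $\s{Sp}_{n+1}/\s{Sp}_n$ differentiates $\omega_w$ and $h_w$ as vector-valued functions, and projects the second derivative onto the horizontal space. Invariant tensors are $\nabla^c$-parallel, see \cite[Chapter X]{KN}. The torsion and curvature of $\nabla^c$ are
\[T(u,v)=(d\omega(u,v),\,h_va-h_ub),\qquad R^c(u,v)w=(0,\,h_uh_v^*h_w-h_vh_u^*h_w).\]
The Levi-Civita connection is $\nabla=\nabla^c+D$, where
\begin{equation}\label{eq:D}
D_uw=\big(\Lambda_ac-\phi(u,w),\ h_uAc+h_wBa\big),\qquad \Lambda_ac=a\times c-A^{-1}(Aa\times c+Ac\times a).
\end{equation}
Indeed, $D_u$ is skew-symmetric for $g$, and $D_uv-D_vu=-T(u,v)$. Therefore, the velocity $(\omega,h)$ of a geodesic $x(t)$ satisfies
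\begin{equation}\label{eq:geod}
A\omega'=2A\omega\times\omega,\qquad h'=-|h|^2x-h(2A-\Id)\omega .
\end{equation}
The first of these is Euler's equation.

We have $R(u,v)=R^c(u,v)+[D_u,D_v]+D_{T(u,v)}$. Expanding the horizontal part of $R(u,v)w$, the right coefficients of $h_u$ and $h_w$ are, respectively,
\begin{gather*}
h_v^*h_w+A\Lambda_bc-A\phi(v,w)-(Ac)(Bb)-b(Ac),\\
(Bb)(Ba)-(Ba)(Bb)-2B(a\times b-\phi(u,v)).
\end{gather*}
Separating real and imaginary parts gives
\begin{equation}\label{eq:R}
h_{R(u,v)w}=h_u\,(P+G)(v,w)-h_v\,(P+G)(u,w)-2h_w\,G(u,v),
\end{equation}
where
\[P(u,v)=\langle h_u,h_v\rangle+\langle Aa,Ab\rangle,\qquad G(u,v)=B\big(a\times b-\phi(u,v)\big)+Ba\times Bb.\]

Let $Y$ be a horizontal unit vector and $R_Y=R(\cdot,Y)Y$. For vertical $w=(c,0)$ we have $R_Yw=-D_YD_wY+D_{(0,Yc)}Y=(Ac,0)$. As $R_Y$ is symmetric, it preserves the horizontal space, where it is given by \eqref{eq:R}. Thus, for $c\in\Im\H$,
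\begin{equation}\label{eq:jacobi}
\begin{aligned}
R_Y(c,0)&=(Ac,0), & R_Y(0,Yc)&=(0,Y(4c-3Ac)),\\
D_Y(c,0)&=(0,YAc), & D_Y(0,Yc)&=(-c,0).
\end{aligned}
\end{equation}
Moreover, $D_YY=0$, while $R_Y=\Id$ and $D_Y=0$ on horizontal vectors orthogonal to $Y\H$.

\subsection{The geometry of $\C\s P^{2n+1}_\tau$}\label{subsect:cp}
Let $E=\spann\{\qj,\qk\}$. For every $\sigma>0$, the space $\C\s P^{2n+1}_\tau$ is the base of a Riemannian submersion from $\s S^{4n+3}_A$, with $A=\diag(\sigma,\tau,\tau)$. We identify vectors tangent at $[x]$ with their lifts at $x$, which are the vectors with $\omega\in E$, and keep the terms horizontal and vertical. Covariant derivatives are computed by discarding the $\qi$-component of $\omega$.

The correction terms in O'Neill's curvature formula \cite{ON} are proportional to $\sigma$. Letting $\sigma\to0$, we deduce that \eqref{eq:R} holds in $\C\s P^{2n+1}_\tau$ with $A=\diag(0,\tau,\tau)$. Likewise, \eqref{eq:jacobi} holds for $c\in E$, while $R_Y(Y\qi)=4Y\qi$ and $D_Y(Y\qi)=0$.

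By \eqref{eq:geod}, $\omega$ is constant along a geodesic with $\omega\in E$. The same equation shows that $z(t)=x(t)e^{(\tau-1)t\omega}$ satisfies $z''=-\mu^2z$, where $\mu^2=|h|^2+\tau^2|\omega|^2$. So the geodesics of $\C\s P^{2n+1}_\tau$ are the projections of
\begin{equation}\label{eq:geodcp}
x(t)=\big(x\cos\mu t+\mu^{-1}(h+\tau x\omega)\sin\mu t\big)\,e^{(1-\tau)t\omega},\qquad \omega\in E.
\end{equation}

\section{Totally geodesic submanifolds with a horizontal vector}\label{sect:hor}

The submanifolds in Table~\ref{table:A} are totally geodesic. Indeed, $\H^{k+1}$ is the fixed set of an element of $\s{Sp}_{n+1}$, and $\C_e^{n+1}$ is the fixed set of $x\mapsto exe^{-1}$, which is an isometry when $e$ is an eigenvector of $A$. The first three rows are intersections of such sets. The fourth consists of great spheres in the round sphere $\s S^{2n+1}_{\C,1}$. The same isometries, with $e=\qi,\qj$, account for the first four rows of Table~\ref{table:B}.

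In this section, $V$ is the tangent space of a totally geodesic submanifold $\Sigma$ at $x$ (or at $[x]$), and we assume that the subspace $U$ of horizontal vectors of $V$ is non-zero. Let $E_\lambda$ denote the eigenspaces of $A$. In the projective case we only consider $E_\tau=E$, and $\tau\ne1$.

\begin{lemma}\label{lemma:split}
For $\lambda\neq1$, let $Z_\lambda$ be the orthogonal projection of $\omega(V)$ to $E_\lambda$, and let $Y\in U$ be a unit vector. Then, $V$ contains $Z_\lambda\oplus YZ_\lambda$, and this subspace is the projection of $V$ to $E_\lambda\oplus YE_\lambda$. In the projective case, $V$ also contains its projection to $\R Y\qi$.
\end{lemma}
\begin{proof}
Along the geodesic with initial velocity $Y$, the operators $R_Y$ and $D_Y$ are constant in a $\nabla^c$-parallel frame, and parallel transport is $e^{-tD_Y}$. Hence, $V$ is invariant under $e^{tD_Y}R_Ye^{-tD_Y}$ for all $t$.

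Let $S_\lambda$ be $1$ on $E_\lambda$, $-1$ on $YE_\lambda$, and $0$ on the orthogonal complement. By \eqref{eq:jacobi}, on $E_\lambda\oplus YE_\lambda$ we have $R_Y=(2-\lambda)\Id+2(\lambda-1)S_\lambda$ and $D_Y=\sqrt\lambda J_\lambda$, where $J_\lambda$ is a complex structure anticommuting with $S_\lambda$. Thus, for a constant operator $\bar R$,
\[e^{tD_Y}R_Ye^{-tD_Y}=\bar R+\sum_{\lambda\ne1}2(\lambda-1)\big(\cos(2\sqrt\lambda\,t)S_\lambda+\sin(2\sqrt\lambda\,t)J_\lambda S_\lambda\big).\]
The frequencies are distinct, so $V$ is invariant under $\bar R$, $S_\lambda$ and $J_\lambda S_\lambda$. The operators $(S_\lambda^2\pm S_\lambda)/2$ are the projections to $E_\lambda$ and $YE_\lambda$, and $J_\lambda S_\lambda$ sends $c$ to a non-zero multiple of $Yc$, and vice versa. This proves the first claim. In the projective case, $\R Y\qi$ is the eigenspace of $\bar R$ with eigenvalue $4$ in the orthogonal complement of $E\oplus YE$.
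\end{proof}

\begin{proposition}\label{prop:horA}
If $\Sigma\subset\s S^{4n+3}_A$ and $\rank B\geq2$, then $\Sigma$ is as in Table~\ref{table:A}.
\end{proposition}
\begin{proof}
It suffices to show that $W=\R x\oplus V$ appears in the table. Notice that a subspace with $W^*W\subset\C_e$ spans a $\C_e$-subspace which is $\s{Sp}_{n+1}$-equivalent to some $\C_e^{k+1}$. Put $Z=\bigoplus_{\lambda\neq1} Z_\lambda$, which is spanned by eigenvectors of $A$. By Lemma~\ref{lemma:split},
\begin{equation}\label{eq:star}
Z\subset V,\qquad UZ\subset U,\qquad \omega(V)\subset Z+\ker B,\qquad \phi(U,V)\subset Z+\ker B.
\end{equation}

Suppose that $B$ is invertible, so $V=Z\oplus U$. If $\dim Z=0$ or $1$, then \eqref{eq:star} gives the third or the second row. If $\dim Z\ge2$, then $U$ is quaternionic. Hence $Z\supset\phi(U,U)=\Im\H$, and we get the first row.

Otherwise, we may assume that $B=\diag(0,b_2,b_3)$ with $b_2b_3\neq0$. If $Z=0$, then $U$ has codimension at most one in $V$. As $\phi$ is alternating, \eqref{eq:star} yields $\phi(V,V)\subset\R\qi$. Hence $W^*W\subset\C_\qi$, and we get the fourth row.

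If $Z\neq0$, we may assume that $\qj\in Z$. Let $Y,Y'\in U$. By \eqref{eq:R} and the symmetries of $R$, the vector $R(Y,Y')\qj\in V$ is vertical, and for $c\in\Im\H$,
\begin{equation}\label{eq:vert}
g(R(Y,Y')\qj,c)=-2\langle G(\qj,c),\phi(Y,Y')\rangle,\qquad G(\qj,\qi)=-b_3\qk,\quad G(\qj,\qk)=b_2b_3\qi.
\end{equation}
If $\dim Z=2$, then $U$ is quaternionic. Taking $Y'=Y\qk\neq0$, we find a vertical vector of $V$ with non-zero $\qi$-component. Thus $V=\Im\H\oplus U$, which is the first row.

Finally, let $Z=\R\qj$, and let $v\in V$ have $\omega_v=s\qi+t\qj$. By \eqref{eq:R}, the horizontal part of $R(\qj,v)Y$ is $2sb_3Y\qk$, so $s=0$ by \eqref{eq:star}. Hence $V=\R\qj\oplus U$. Now \eqref{eq:vert} with $c=\qk$ shows that $\phi(U,U)\perp\qi$. Therefore $\phi(U,U)\subset\R\qj$, which is the second row.
\end{proof}

\begin{proposition}\label{prop:horB}
If $\Sigma\subset\C\s P^{2n+1}_\tau$, then $\Sigma$ is as in the first four rows of Table~\ref{table:B}.
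\end{proposition}
\begin{proof}
Let $Z=\omega(V)$. By Lemma~\ref{lemma:split}, $V=Z\oplus U$, $UZ\subset U$ and $\phi(U,U)\subset Z\oplus\R\qi$. Moreover, each non-zero $Y\in U$ satisfies either $Y\qi\in U$ or $Y\qi\perp U$.

If $Z=E$, then $U$ is quaternionic. If $\dim Z=1$, we can choose the representative $x$ so that $Z=\R\qj$. Then $Y\qi\in U$ would give $Y\qk\in U$, which is impossible. Hence $\phi(U,U)\subset\R\qj$, and we obtain the third row. If $Z=0$, then the unit sphere of $U=V$ is connected, so the same alternative holds for all $Y$. This gives the second or the fourth row.
\end{proof}

\section{Totally geodesic submanifolds in $\s S^{4n+3}_A$}\label{sect:spheres}

It remains to consider totally geodesic submanifolds $\Sigma$ such that $\omega$ is injective on every tangent space. Then $d=\dim\Sigma\le3$. We replace $\Sigma$ by its universal cover and denote by $r$ the maximal rank of $h$ on its tangent spaces. The next lemma applies both to $\s S^{4n+3}_A$ and to $\C\s P^{2n+1}_\tau$.

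\begin{lemma}\label{lemma:tri}
One of the following holds:
\begin{enumerate}[i)]
\item $r=0$, and $\Sigma$ is contained in a fiber of the projection to $\H\s P^n$.
\item $r=d$, and $\Sigma$ is a round sphere.
\item $(r,d)=(2,3)$. At each point where $h$ has rank two, $\Sigma$ has a non-zero bounded Killing field which vanishes there and whose covariant derivative there annihilates $\ker h$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element $X$ of the isotropy algebra $\g{sp}_n$ at a point of $\Sigma$ induces a bounded Killing field of $\Sigma$ vanishing at that point. Its covariant derivative there is the $2$-form $\langle Xh_u,h_v\rangle$. Since $\s{Sp}_n$ is transitive on the horizontal unit sphere, this number is non-zero for some $X$ whenever $h_u$ and $h_v$ are independent over $\R$.

If $r=d$, these $2$-forms span all the $2$-forms at some point, because every bivector is decomposable in dimension at most three. So $\Sigma$ has constant curvature, which is positive by Subsection~\ref{subsect:killing}.

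If $0<r<d$, take a local non-vanishing vertical vector field $u$ on the open subset of $\Sigma$ where $h$ has rank $r$. For $v$ tangent to $\Sigma$, Equation \eqref{eq:D} gives
\begin{equation}\label{eq:nablau}
h_{\nabla_vu}=h_v\,A\omega_u.
\end{equation}
So the image of $h$ is invariant under a non-zero imaginary quaternion, and $r$ is even. Then \emph{iii)} follows from the first paragraph.
\end{proof}

\begin{lemma}\label{lemma:euler}
If $A$ is not scalar, there is no totally geodesic immersion of a round $\s S^2$ in $\s S^{4n+3}_A$ such that $\omega$ is injective on every tangent plane.
\end{lemma}
\begin{proof}
Suppose there is one. The unit normals to the oriented planes $\omega(T_p\s S^2)\subset\Im\H$ define a map $\s S^2\to\s S^2$ which pulls back $T\s S^2$ to itself. This map has degree one, so every plane of $\Im\H$ occurs as $\omega(T_p\s S^2)$.

Choose a positive orthonormal eigenbasis $e_1,e_2,e_3$ of $A$ whose eigenvalues satisfy $\tau_1\ne\tau_2$ and $(\tau_1-\tau_2)(\tau_2-\tau_3)\geq0$. Take $p$ with $\omega(T_p\s S^2)=\spann\{e_1,e_2\}$. Let $u_s$ be a regular parametrization of the unit circle of $T_p\s S^2$ with $\omega_{u_0}=\alpha e_2$, $\alpha\neq0$. The geodesics with initial velocities $u_s$ have a common period. By \eqref{eq:geod}, they give solutions $\omega_s(t)$ of Euler's equation with a common period, and $\omega_0\equiv\alpha e_2$. Thus $\delta=\partial_s\omega_s|_{s=0}$ is periodic, and
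\[\tau_1\delta_1'=2\alpha(\tau_2-\tau_3)\delta_3,\qquad \tau_3\delta_3'=2\alpha(\tau_1-\tau_2)\delta_1,\qquad \delta_1(0)\neq0,\quad\delta_3(0)=0.\]
It follows that $\delta_1(t)=\delta_1(0)\cosh\mu t$ for some $\mu\ge0$. Then $\delta_3$ is strictly monotone, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nohor}
Under the hypotheses of Theorem~\ref{th:A}, a totally geodesic submanifold without non-zero horizontal vectors is a fiber of the Hopf fibration.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:euler}, $\Sigma$ is not a round sphere of dimension two or three. This excludes case \emph{ii)} of Lemma~\ref{lemma:tri}.

In case \emph{i)} we must rule out $d=2$. Such a surface has constant curvature, so it is flat by Subsection~\ref{subsect:killing}. Identify the fiber with $\s{Sp}_1$. The components of $q(A\omega)\bar q$ are dual to the right invariant Killing fields, so their restrictions to $\Sigma$ are parallel, hence closed. By \eqref{eq:domega}, for $u,v$ tangent to $\Sigma$, with $a=\omega_u$ and $b=\omega_v$, this means that
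\[0=Aa\times b+a\times Ab-A(a\times b)=\big((\tr A)\Id-2A\big)(a\times b).\]
Since $A$ is positive definite, the kernel of $(\tr A)\Id-2A$ has dimension at most one. So it is spanned by a vector $e$ such that $\langle e,\omega\rangle$ vanishes on $\Sigma$. But $d\langle e,\omega\rangle(u,v)=-2\langle e,a\times b\rangle\neq0$ for independent $u,v$, a contradiction.

In case \emph{iii)}, let $u$ be a local unit vector field spanning $\ker h$, and put $a=\omega_u$. The isotropy algebra of $\Sigma$ is not $\g{so}_3$, since otherwise $\Sigma$ would be a round sphere. So at each point it consists of the rotations about $u$, and these leave the tensors $R$ and $\nabla u$ of $\Sigma$ invariant. In particular, $R(u,v)v\in\R u$ for $v\perp u$. Also, $\nabla u$ acts on $u^\perp$ as multiplication by a complex number, which is imaginary by \eqref{eq:nablau}. Hence
\begin{equation}\label{eq:skew}
g(\nabla_vu,v)=0\qquad\text{for all }v\perp u.
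\end{equation}
By \eqref{eq:R}, the horizontal part of $R(u,v)v$ is $-h_v(P+3G)(u,v)$, so $P(u,v)=G(u,v)=0$. Since $\omega(u^\perp)=(Aa)^\perp$, we get
\[\langle Aa,Ab\rangle=0,\qquad B(a\times b)+Ba\times Bb=0\qquad\text{for all }b\perp Aa.\]
The first equation says that $a$ is an eigenvector of $A$. Write $B=\diag(b_1,b_2,b_3)$ in a positive orthonormal basis $e_1,e_2,e_3$ with $a\in\R e_1$. The second equation becomes $b_3+b_1b_2=b_2+b_1b_3=0$. As $\rank B\ge2$ and $b_1>-1$, this forces $b_1=1$ and $b_3=-b_2\ne0$. Since $|b_2|<1$, the eigenvalue $2$ of $A$ is simple, and therefore $a$ is locally constant. Choosing $v\perp u$ with $b=\omega_v=e_2+e_3$, we obtain from \eqref{eq:D}
\[g(\nabla_vu,v)=\langle A\Lambda_ba,b\rangle=2\langle b\times a,Ab\rangle=\pm2|a|(b_2-b_3)\neq0.\]
This contradicts \eqref{eq:skew}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
The entries of Table~\ref{table:A} are totally geodesic by Section~\ref{sect:hor}. The converse is Proposition~\ref{prop:horA} if some tangent space contains a non-zero horizontal vector, and Proposition~\ref{prop:nohor} otherwise.
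\end{proof}

\begin{remark}\label{rem:inhom}
Let $n=1$ and $A=\diag(1,\tau,\tau)$ with $\tau\ne1$. By Theorem~\ref{th:A}, the fibers are distinguished by their volume among the three-dimensional totally geodesic submanifolds. Hence, isometries preserve the fibers, and also the line field $\R x\qi$, which is their simple Ricci eigenspace. For $W=\C_\qi\oplus\R$, this line field is tangent to $W\cap\s S^7$ at $(1,0)$ and normal to it at $(0,1)$. So this totally geodesic surface is not an orbit of a group of isometries.
\end{remark}

\section{Totally geodesic submanifolds in $\C\s P^{2n+1}_\tau$}\label{sect:cp}

We first construct the surfaces $\Sigma_\tau$, and then show that nothing else is missing.

\begin{lemma}\label{lemma:exist}
For $\tau$ and $n$ as in the last row of Table~\ref{table:B}, a map $L$ as in \eqref{eq:L} exists, and $\Sigma_\tau$ is an embedded totally geodesic sphere of curvature $4(1-\tau)/(4-3\tau)$ without non-zero horizontal or vertical vectors.
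\end{lemma}
\begin{proof}
Put $\beta=\tau/(2-2\tau)\in(-1,\frac12]$ and $(e_1,e_2,e_3)=(\qi,\qj,\qk)$. The Gram matrix prescribed by \eqref{eq:L} has entries $(1+\beta)\delta_{lm}-\beta\bar e_le_m$, and eigenvalues $1+\beta$, $1+\beta$, $1-2\beta$. It is positive semidefinite, of rank two if $\tau=1/2$ and of rank three otherwise. So $L$ exists, and it is an isometry for the real inner products.

The point $[L(y)q]$, where $y=q\qi\bar q$, only depends on $y\in\s S^2$. The geodesics of $\s S^2$ correspond to the curves $q(t)=q_0e^{t\theta}$ with $\theta\in E$, and have speed $2|\theta|$. Their images lift to $x(t)=z(t)e^{t\theta}$, where $z(t)=L(y(t))q_0$ is a great circle of the same speed. By \eqref{eq:L},
\[z^*z'=\beta\,\bar q_0(y\times y')q_0=2\beta\theta,\qquad\text{so}\qquad \omega=(1+2\beta)\theta=\frac{\theta}{1-\tau}.\]
Thus $x(t)$ has the form \eqref{eq:geodcp} with $\mu=2|\theta|$, and it is a geodesic. Moreover,
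\[|h|^2=\frac{(2-\tau)(2-3\tau)}{(1-\tau)^2}|\theta|^2,\qquad |h|^2+\tau|\omega|^2=\frac{4-3\tau}{1-\tau}|\theta|^2.\]
This proves everything except injectivity. If $y_1$ and $y_2$ have the same image, then $|L(y_1)^*L(y_2)|=1$, so $y_2=\pm y_1$ because $|\beta|<1$. Replacing $y$ by $-y$ amounts to replacing $q$ by $q\qj$, and $[x]$ by $[x\qj]\neq[x]$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\tau\neq1$, and let $\Sigma\subset\C\s P^{2n+1}_\tau$ be totally geodesic without non-zero horizontal vectors. If $\Sigma$ is not a fiber, then $\tau$ and $n$ are as in the last row of Table~\ref{table:B}, and $\Sigma$ is $\s{Sp}_{n+1}$-equivalent to $\Sigma_\tau$.
\end{proposition}
\begin{proof}
The form $\omega$ maps each tangent space of $\Sigma$ isomorphically to $E$. By Lemma~\ref{lemma:tri}, $\Sigma$ is covered by a round $\s S^2$, of curvature $K>0$, and $h\not\equiv0$. So its unit speed geodesics have a common period $\ell$. If $h\ne0$ in \eqref{eq:geodcp}, then $[x(\ell)]=[x]$ forces $\sin\mu\ell=0$ and $e^{(1-\tau)\ell\omega}\in\C_\qi$, that is, $(1-\tau)\ell|\omega|\in\pi\mathbb Z$. If $h=0$, then $|\omega|^2=1/\tau$. By continuity, $|\omega|$ is constant on the unit tangent bundle of $\Sigma$. Hence, there is a constant $\rho>0$ such that $|h|^2=\rho|\omega|^2$ on $T\Sigma$.

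At any point, take tangent vectors $u,v$ with $\omega_u=\qj$ and $\omega_v=\qk$. They are orthogonal, with $|h_u|^2=|h_v|^2=\rho$ and $\langle h_u,h_v\rangle=0$. Extend them by parallel transport along the geodesic with initial velocity $u$, lifted as in \eqref{eq:geodcp}. Then $\omega_u\equiv\qj$, and thus $\omega_v\equiv\qk$. By \eqref{eq:D}, $\omega_v'$ is the $E$-component of $\phi(u,v)$. Therefore $h_u^*h_v=s\qi$ for a real function $s$. Again by \eqref{eq:D}, the horizontal parts of $h_u'$ and $h_v'$ are $(1-2\tau)h_u\qj$ and $-\tau h_u\qk+(1-\tau)h_v\qj$. So $(h_u^*h_v)'=((2-3\tau)s-\tau\rho)\qk$, whence
\begin{equation}\label{eq:srho}
(2-3\tau)s=\tau\rho.
\end{equation}

Take a local lift of $\Sigma$ to the sphere and write $\omega=\omega_1\qi+\omega_2\qj+\omega_3\qk$ on it. The metric of $\Sigma$ is $(\rho+\tau)(\omega_2^2+\omega_3^2)$, and \eqref{eq:domega} reads
\[d\omega_2=2\omega_1\wedge\omega_3,\qquad d\omega_3=-2\omega_1\wedge\omega_2,\qquad d\omega_1=-2(1-s)\,\omega_2\wedge\omega_3.\]
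Cartan's structure equations give $K(\rho+\tau)=4(1-s)$, so $R(u,v)u=-4(1-s)v$.

By Subsection~\ref{subsect:cp}, we have $G(u,v)=\gamma\qi$, where $\gamma=s-\tau(2-\tau)$. Comparing horizontal parts by means of \eqref{eq:R}, and using \eqref{eq:srho}, we obtain
\[0=3\gamma\,h_u\qi+(\rho+\tau^2-4+4s)\,h_v=\gamma\Big(3h_u\qi+\frac{2+\tau}{\tau}\,h_v\Big).\]
Since $|h_u|=|h_v|$ and $\tau\neq1$, the last factor is non-zero. Thus $\gamma=0$, and
\[s=\tau(2-\tau),\qquad\rho=(2-\tau)(2-3\tau).\]
The conditions $\rho>0$ and $|s|\le\rho$ hold if and only if $\tau\le1/2$ or $\tau>2$. If moreover $\tau\ne1/2$, then $|s|<\rho$, so $h_u$ and $h_v$ are independent over $\H$ and $n\ge2$. Finally, $\tau$ determines the quaternionic Gram matrix of $x,h_u,h_v$. So the tangent plane of $\Sigma$ is unique up to $\s{Sp}_{n+1}$, and we conclude by Lemma~\ref{lemma:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
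The entries of Table~\ref{table:B} are totally geodesic by Section~\ref{sect:hor} and Lemma~\ref{lemma:exist}. Propositions~\ref{prop:horB} and~\ref{prop:unique} give the converse.
\end{proof}

\section{A totally geodesic $\R\s P^3$ in a positively curved $\s S^7$}\label{sect:rp3}

Let $\s Q_8\subset\s{SU}_2=\s{Sp}_1$ be the quaternion group. We first realize $\s Q_8\backslash\s S^3$ as a totally geodesic submanifold of a Cheeger deformation \cite{Ch} of the round sphere. Then, we make the metric round near this submanifold, which lets us separate the four sheets of the covering $\R\s P^3\to\s Q_8\backslash\s S^3$.

\subsection{A totally geodesic quaternion space}

\begin{lemma}\label{lemma:Q8}
For $m\ge7$, there is a positively curved metric on $\s S^m$ with an embedded totally geodesic submanifold isometric to $\s Q_8\backslash\s S^3_{1/2}$.
\end{lemma}
\begin{proof}
Let $\s{SU}_2$ act on complex polynomials in $z_1,z_2$ by $k\cdot p=p\circ k^{-1}$. This action is unitary if the monomials are orthogonal and $|z_1^az_2^b|^2=a!\,b!$. Let $\mathcal P\cong\R^8$ be the space of homogeneous cubics. Consider the tetrahedral quartic $Q=z_1^4+2i\sqrt3\,z_1^2z_2^2+z_2^4$, and define $F\colon\C^2\to\mathcal P$ by $F(\xi)=\partial_\xi Q/(4\sqrt{12})$. Thus, for the standard basis $\xi_1,\xi_2$,
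\[\sqrt{12}\,F(\xi_1)=z_1^3+i\sqrt3\,z_1z_2^2,\qquad \sqrt{12}\,F(\xi_2)=z_2^3+i\sqrt3\,z_1^2z_2,\]
and $F$ is a linear isometry. We claim that, for the Hermitian products,
\begin{equation}\label{eq:compress}
(X\cdot F(\xi),F(\xi'))=-(X\xi,\xi')\qquad\text{for all }X\in\g{sl}_2(\C).
\end{equation}
Taking adjoints, it is enough to check this for $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. These act on polynomials as $z_2\partial_2-z_1\partial_1$ and $-z_2\partial_1$, and the identity follows by substitution.

Let $\s S^m$ be the unit sphere of $\mathcal P\oplus\R^{m-7}$, and give $\s{SU}_2$ the metric of the unit $3$-sphere. The diagonal left action on $\s S^m\times\s{SU}_2$ is free and isometric, with quotient map $(x,k)\mapsto k^{-1}\cdot x\in\s S^m$. Vectors orthogonal to the orbits project injectively to the first factor. So the quotient metric has positive curvature by O'Neill's formula.

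The graph $\{(F(k\xi_1),k):k\in\s{SU}_2\}$ is totally geodesic and isometric to $\s S^3_{1/2}$. Write $\xi=k\xi_1$. For $X,X'\in\g{su}_2$, the inner product of the tangent vector $(F(X\xi),Xk)$ with the orbit direction $(X'\cdot F(\xi),X'k)$ is $\operatorname{Re}\big((F(X\xi),X'\cdot F(\xi))+(X\xi,X'\xi)\big)$, which vanishes by \eqref{eq:compress}. Hence, the graph projects to a totally geodesic isometric immersion, namely
\[k\longmapsto k^{-1}\cdot F(k\xi_1)=\tfrac1{4\sqrt{12}}\,\partial_1(k^{-1}\cdot Q).\]

It remains to find its fibers. Write $k^{-1}\cdot Q=\sum_l\binom4l a_lz_1^{4-l}z_2^l$. The image of $k$ determines $a_0,\dots,a_3$. The classical invariants
\[a_0a_4-4a_1a_3+3a_2^2,\qquad a_0a_2a_4+2a_1a_2a_3-a_2^3-a_0a_3^2-a_1^2a_4\]
do not depend on $k$, and $(a_0,a_1)\neq(0,0)$ since $Q$ has simple roots. So $a_4$ is determined as well, and the fibers are the cosets of the stabilizer of $Q$. This stabilizer also fixes the image $z_1^4-2i\sqrt3\,z_1^2z_2^2+z_2^4$ of $Q$ under the invariant real structure $p\mapsto\overline{p(-\bar z_2,\bar z_1)}$. So it is the common stabilizer of $z_1^2z_2^2$ and $z_1^4+z_2^4$, which is $\s Q_8$.
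\end{proof}

\subsection{Changing the metric near a totally geodesic submanifold}
Below, $r$ denotes the distance to a compact embedded submanifold $N$. Fix a smooth function $\chi_0\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-3]$ and to $1$ on $[-2,\infty)$. Then $\chi_\varepsilon(r)=\chi_0(\varepsilon\log r)$ satisfies
\begin{equation}\label{eq:cutoff}
|r\chi_\varepsilon'|+|r^2\chi_\varepsilon''|\le c_0\varepsilon\qquad\text{for }0<\varepsilon\le1,
\end{equation}
with a constant $c_0$. The next lemma is a special case of Gromov's local flexibility, as proved by B\"ar and Hanke \cite{BH}.

\begin{lemma}\label{lemma:jet}
Let $g$ and $g'$ be positively curved metrics, defined on $M$ and near $N\subset M$, respectively, with the same $1$-jet along $N$. Then, $M$ has a positively curved metric equal to $g'$ near $N$ and to $g$ outside any prescribed neighborhood of $N$.
\end{lemma}
\begin{proof}
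Along $N$, the curvature tensor of $g_t=(1-t)g+tg'$ is $(1-t)R+tR'$. So the metrics $g_t$, $t\in[0,1]$, have a common positive lower curvature bound near $N$. Since $g'-g=O(r^2)$, by \eqref{eq:cutoff} the $2$-jet of $g+(1-\chi_\varepsilon)(g'-g)$ at any point is within $O(\varepsilon)$ of that of some $g_t$. Take $\varepsilon$ small.
\end{proof}

We now show that the normal connection, which is part of the $1$-jet, can also be changed. As in Gromov-Lawson surgery \cite{GL}, we gain the necessary curvature by bending the normal discs slightly at very small scales.

\begin{proposition}\label{prop:germ}
Let a compact Riemannian manifold $(N,g_N)$ be isometrically embedded as a totally geodesic submanifold in two positively curved manifolds $(M,g)$ and $(M',g')$, with trivial normal bundles of the same rank $k\geq2$. Then, $M$ has a positively curved metric for which a neighborhood of $N$ is isometric to a neighborhood of $N$ in $M'$, by a map that is the identity on $N$.
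\end{proposition}
\begin{proof}
Fermi coordinates $(y,\nu)\in N\times\R^k$, with $r=|\nu|$, identify neighborhoods of $N$ in $M$ and $M'$. As $N$ is totally geodesic,
\[g=g_N+|d\nu+\Theta_1\nu|^2+O(r^2),\qquad g'=g_N+|d\nu+\Theta_0\nu|^2+O(r^2),\]
where $\Theta_0,\Theta_1\in\Omega^1(N,\g{so}_k)$ are the normal connection forms. Given $K\geq1$ and functions $f(r)$ and $\chi(r)\in[0,1]$, put $\Theta=\Theta_0+\chi(\Theta_1-\Theta_0)$, $g_f=dr^2+f^2g_{\s S^{k-1}}$, and
\[g_{f,\chi}=\cos^2(\sqrt Kr)\,g_N+g_f(d\nu+\Theta\nu,\,d\nu+\Theta\nu).\]
Let $\eta=|r\chi'|+|r^2\chi''|$. We call $(f,\chi)$ \emph{admissible} if $f(0)=0$, $\frac12\le f'\le1$, $\eta\le1$, and
\[\lambda:=\min\Big\{-\frac{f''}f,\ \frac{1-f'^2}{f^2}\Big\}\ \geq\ K+\frac{\eta^2}{r^2}.\]
Let $\kappa>0$ be a lower bound for the sectional curvature of $N$.

\smallskip
\emph{Step 1: there are $K$ and $r_0>0$ such that $g_{f,\chi}$ has curvature at least $\kappa/4$ on $\{0<r\le r_0\}$ for every admissible pair.}

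Fix a point with $r\le1/K$, and take normal coordinates $y^i$ for $N$ centered at its projection. Replace $\nu$ by $\exp(\sum y^i\Theta_i)\nu$, where $\Theta_i$ is the value of $\Theta(\partial_i)$ at the point. This gauge change has uniformly bounded derivatives, preserves the form of the metric, and makes $\Theta$ vanish at the point. Let $g_0$ be the doubly warped product obtained by setting $\Theta=0$ in the new coordinates, and let $b_i=\Theta(\partial_i)\nu$. The components of $g_{f,\chi}-g_0$ are $g_f(b_i,\partial_{\nu^\alpha})$ and $g_f(b_i,b_j)$. At the point,
\[b=0,\quad \partial_yb=O(r),\quad\partial_y^2b=O(r),\quad\partial_\nu b=O(\eta),\quad\partial_y\partial_\nu b=O(1),\quad\partial_\nu^2b=O(\eta/r),\]
and $\partial_\nu g_f=O(1/r)$. Here and below, constants only depend on $g_N$, $\Theta_0$ and $\Theta_1$.

The Christoffel symbols of $g_0$ with three $\nu$-indices are $O(1/r)$, those with exactly one are $O(Kr)=O(1)$, and the rest vanish. Those of $g_{f,\chi}$ differ from them by $O(r)$ if there is one $\nu$-index, by $O(\eta)$ if there are two, and agree otherwise. We insert these bounds in the coordinate formula for the curvature tensor. The components of the difference of the two curvature tensors are then $O(r)$ if there is no $\nu$-index, $O(1+\eta/r)$ if there are exactly three, and $O(1)$ otherwise.

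Split a unit decomposable bivector as $\sigma=\sigma_0+\sigma_1+\sigma_2$, according to the number of $\nu$-factors. Notice that $\sigma_0$ is decomposable. The curvature operator of $g_0$ is block diagonal for this splitting. It is at least $\kappa-K^2r^2$ on $\sigma_0$, at least $\min\{K,\sqrt K\tan(\sqrt Kr)f'/f\}\ge K/2$ on $\sigma_1$, and at least $\lambda$ on $\sigma_2$, as long as $K^2r^2\le\kappa$. Therefore, for some constant $C$,
\[\sec\sigma\ge(\kappa-K^2r^2-Cr)|\sigma_0|^2+\frac K2|\sigma_1|^2+\lambda|\sigma_2|^2-C(|\sigma_1|+|\sigma_2|)-\frac{C\eta}r|\sigma_1||\sigma_2|.\]
The two subtracted terms are bounded by $\frac\kappa4+\frac{2C^2}\kappa(|\sigma_1|^2+|\sigma_2|^2)$ and $\frac{C^2}4|\sigma_1|^2+\frac{\eta^2}{r^2}|\sigma_2|^2$, respectively. It suffices to take $K\ge1$ with $K/2\ge\kappa+2C^2/\kappa+C^2/4$, and then $r_0\le1/(2K)$ with $K^2r_0^2+Cr_0\le\kappa/2$.

\smallskip
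\emph{Step 2: the interpolation.}

Let $f_1=\sin(\sqrt Kr)/\sqrt K$. The pairs $(f_1,0)$ and $(f_1,1)$ are admissible on $[0,r_0]$. They define smooth positively curved metrics with the same $1$-jets along $N$ as $g'$ and $g$, respectively. By Lemma~\ref{lemma:jet}, we may assume that $g=g_{f_1,1}$ on $\{r\le r_1\}$ for some $r_1\in(0,r_0]$.

Take $\chi=\chi_\varepsilon$. Let $\psi_0\ge0$ be smooth, supported in $[-5,-1]$, and equal to $1$ on $[-4,-2]$. Define $f$ by
\[f''=-(K+\psi)f,\quad f(0)=0,\quad f'(0)=1,\qquad\text{where }\ \psi(r)=2c_0^2\varepsilon^2r^{-2}\psi_0(\varepsilon\log r).\]
Then $f(r)=f_1(r)-\int_0^rf_1(r-t)\psi(t)f(t)\,dt$ and $\int t\psi(t)\,dt=O(\varepsilon)$. It follows that $f/r$ is uniformly bounded and $f'-f_1'=O(\varepsilon)$ on $(0,r_1]$. So, for small $\varepsilon$, we have $\frac12\le f'\le1$ and $\frac r2\le f\le r$.

By \eqref{eq:cutoff}, $-f''/f\ge K+\eta^2/r^2$. Moreover, $1-f'^2=Kf^2+2\int_0^r\psi ff'\,dt$. Wherever $\eta(r)\ne0$,
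\[2\int_0^r\psi ff'\,dt\ \ge\ 2\int_{r/e}^r\frac{2c_0^2\varepsilon^2}{t^2}\cdot\frac t4\,dt=c_0^2\varepsilon^2\ge\eta^2.\]
Hence $(f,\chi)$ is admissible, and $g_{f,\chi}$ is positively curved.

On $[r_1/2,r_1]$ we have $\chi=1$ and $\psi=0$ for small $\varepsilon$, and $f\to f_1$ smoothly as $\varepsilon\to0$. So a fixed cutoff function joins $g_{f,\chi}$ to $g$ there, keeping the curvature positive. The resulting metric equals $g_{f_1,0}$ near $N$. One more application of Lemma~\ref{lemma:jet} makes it equal to $g'$ near $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Let $N=\s Q_8\backslash\s S^3_{1/2}\subset\s S^m$ be as in Lemma~\ref{lemma:Q8}. As $N$ is parallelizable, its normal bundle is stably trivial. It is trivial because its rank exceeds $\dim N$.

Let $\s Q_8$ act on $\s S^m_{1/2}\subset\H\oplus\H\oplus\R^{m-7}$ by left multiplication on the first two summands. The action is free near the sphere of the first summand. So the quotient contains a manifold $M'$ of constant curvature with $N$ as a totally geodesic submanifold. The invariant normal fields $(0,yq,t)$ at $(y,0,0)$, with $q\in\H$ and $t\in\R^{m-7}$, trivialize its normal bundle. By Proposition~\ref{prop:germ}, $\s S^m$ has a positively curved metric containing an isometric copy of a neighborhood of $N$ in $M'$.

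Let $a=\qi+\qj+\qk$ and $W_\delta=\{(y,\delta ay,0):y\in\H\}$, for $\delta>0$. For $\gamma\in\s Q_8\setminus\{\pm1\}$ we have $\gamma a\gamma^{-1}\neq a$, and so $\gamma W_\delta\cap W_\delta=0$. Hence, the great sphere $W_\delta\cap\s S^m_{1/2}$ projects to an embedded totally geodesic $\R\s P^3_{1/2}$ in the quotient. For small $\delta$, it lies in the chosen neighborhood of $N$.
\end{proof}

\end{document}
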